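\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\Win}{W_{\rm in}}
\newcommand{\Wout}{W_{\rm out}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\pscal}[1]{\left\langle#1\right\rangle}
\DeclareMathOperator{\Tr}{Tr}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}

\title[The united-atom bound in Dirac--Fock theory]{Many Dirac electrons in the field of a general charge distribution\\[0.2cm] The united-atom bound at small coupling}
\author{Claude}
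\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider $N\leq Z$ interacting relativistic electrons in the field of an arbitrary non-negative charge distribution of total charge $Z$. We prove that the Dirac--Fock ground state energy is minimal exactly when all the charge sits at one point, provided that $\nu=\alpha Z$ is below a universal constant. This constant, which we do not compute, is independent of $N$, of $Z$ and of the distribution. The inequality has a remainder with the optimal exponent $2\sqrt{1-\nu^2}$. Without interaction, it says that the point charge minimizes the sum of the $N$ lowest Dirac eigenvalues for every $N$. The non-relativistic theorem is a consequence of concavity in the charge distribution. We show that this concavity is false for Dirac operators, however small the total charge.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

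The electronic energy of a non-relativistic molecule is never lower than that of its \emph{united atom}, the atom obtained by merging all the nuclei. This holds for any number of electrons, with or without their repulsion; see for instance~\cite{NT,LS}. Indeed, the ground state energy is an infimum of affine functions of the nuclear charge distribution $\mu$, hence is concave in $\mu$, and $\mu$ is an average of point charges, all of which have the same energy.

Relativistic electrons are described by the operator
\begin{equation}
\boxed{D_0-V_\mu,\qquad V_\mu=\mu\ast\frac1{|x|},}
\label{eq:op}
\end{equation}
where $D_0$ is the free Dirac operator and the mass $\nu=\mu(\R^3)$ is the total nuclear charge $Z$ times the fine structure constant $\alpha$. This operator is not bounded from below and the previous argument breaks down. The united-atom problem for one Dirac electron and two nuclei goes back to Klaus~\cite{Klaus}, and the case of two small equal charges was considered by Briet and Hogreve~\cite{BH}. Esteban, Lewin and S\'er\'e constructed the operator~\eqref{eq:op} for general measures in~\cite{ELS1}. They conjectured in~\cite{ELS1,ELS2} that its first eigenvalue is at least $\sqrt{1-\nu^2}$ when $\nu\leq1$. Ammari and Qiu~\cite{AQ} have recently proved this conjecture, through a norm estimate on a two-center Birman--Schwinger operator.

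All these results concern the lowest level of a single electron, whereas the potential energy surface of a molecule involves many levels and the repulsion between the electrons. The higher levels cannot be compared one at a time. Already in the non-relativistic ion H$_2^+$, the level $2p\sigma_u$ goes down when the nuclei start to separate. To our knowledge, no united-atom bound was known for several electrons described by~\eqref{eq:op}.

In this paper we prove such a bound in Dirac--Fock theory, the standard mean-field model of relativistic quantum chemistry. If $E_N(\mu)$ denotes the ground state energy of $N\leq Z$ electrons, then
\begin{equation}
\boxed{E_N(\mu)\geq E_N(\nu\delta_0)\qquad\text{whenever}\qquad \nu=\alpha Z\leq\nu_*,}
\label{eq:intro}
\end{equation}
with equality only for point charges. Here $\nu_*>0$ is a universal constant. Nothing is assumed about $\mu\geq 0$ except for its mass, and $N$ and $Z$ may be arbitrarily large. In particular,~\eqref{eq:intro} covers the heavy-atom limit $Z\to\infty$ at fixed $\alpha Z\leq\nu_*$, in which relativistic effects survive in the Scott correction~\cite{FLT}. We also prove that the energy is in general \emph{not} concave in $\mu$, even in this regime.

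We stress that we do not reach the whole range of couplings. The constant $\nu_*$ is not computed, and the value given by our proof is certainly too small to cover a real molecule with $\alpha\simeq1/137$. The existence theorem for Dirac--Fock ground states that we use~\cite{Sere} also requires a smallness condition, but a much weaker one. For a single electron, the range of charges in~\cite{AQ} is optimal and ours is not.

\smallskip

Section~\ref{sec:main} contains the model and the main theorem, and Section~\ref{sec:sums} the results for independent electrons. The remaining sections contain the proofs.

\section{The united-atom bound in Dirac--Fock theory}\label{sec:main}

\subsection{Notation}
We use units such that the mass of the electron, the speed of light and $\hbar$ are equal to one. With $p=-i\nabla$ and the Pauli matrices $\sigma_k$,
$$D_0=\ba\cdot p+\beta,\qquad \alpha_k=\begin{pmatrix}0&\sigma_k\\ \sigma_k&0\end{pmatrix},\qquad \beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix}$$
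acts in $L^2(\R^3,\C^4)$. Throughout, $\mu\geq0$ is a Borel measure of mass $\nu>0$, $N\geq1$ is an integer and $\alpha\geq0$ satisfies
\begin{equation}
\alpha N\leq\nu\leq\tfrac1{12}.
\label{eq:hyp}
\end{equation}
For $\alpha>0$ the first inequality means $N\leq Z$, and for $\alpha=0$ it puts no restriction on $N$. We set
$$s=\sqrt{1-\nu^2},\qquad m=\frac\mu\nu,\qquad V_y=\frac{\nu}{|x-y|},\qquad d(y,z)=\min\big(\nu|y-z|,1\big).$$
Thus $V_\mu=\int V_y\,dm(y)$, and $d$ is the distance in units of the Bohr radius $1/\nu$, truncated at one. The closed ball is denoted by $B_r(z)$, and $B_r=B_r(0)$.

\subsection{Ground states}
Let $\Gamma_N$ be the set of operators $0\leq\gamma\leq1$ such that $\Tr\gamma\leq N$ and $|D_0|^{1/2}\gamma|D_0|^{1/2}$ is trace-class. We write $\rho_\gamma(x)=\Tr_{\C^4}\gamma(x,x)$. The Dirac--Fock energy, with the rest mass subtracted, is
$$\cE_\mu(\gamma)=\Tr(D_0-1-V_\mu)\gamma+\frac\alpha2\iint\frac{\rho_\gamma(x)\rho_\gamma(x')-|\gamma(x,x')|^2}{|x-x'|}\,dx\,dx'.$$
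The associated mean-field operator is
$$H_{\mu,\gamma}=D_0-V_\mu+\alpha G_\gamma,\qquad G_\gamma=\rho_\gamma\ast\frac1{|x|}-\frac{\gamma(x,x')}{|x-x'|},$$
and we denote by $P^\pm_{\mu,\gamma}=\1_{\R_\pm}(H_{\mu,\gamma})$ its spectral projections.

Solutions of the Dirac--Fock equations were first constructed in~\cite{ES,Paturel}. We use S\'er\'e's definition~\cite{Sere} of the ground state energy, in which the electrons are required to be orthogonal to their own Dirac sea:
\begin{equation}
E_N(\mu)=\inf\big\{\cE_\mu(\gamma)\ :\ \gamma\in\Gamma_N,\ P^-_{\mu,\gamma}\gamma=0\big\}.
\label{eq:def_E}
\end{equation}
This energy is invariant under translations of $\mu$. For $\alpha>0$, the assumptions of~\cite[Thm.~1.2]{Sere} follow from~\eqref{eq:hyp} and Hardy's inequality. That theorem states that~\eqref{eq:def_E} has a minimizer, and that every minimizer has the form
\begin{equation}
\gamma=\sum_j n_j|u_j\rangle\langle u_j|,\qquad H_{\mu,\gamma}u_j=\lambda_ju_j,\qquad 0<\lambda_j\leq1,
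\label{eq:DF}
\end{equation}
with orthonormal $u_j$ and $0<n_j\leq1$. For $\alpha=0$, the operator $D_0-V_\mu$ has infinitely many eigenvalues $0<\lambda_1(\mu)\leq\lambda_2(\mu)\leq\cdots<1$ in the gap~\cite{ELS1}, counted with multiplicity. The same statement then holds, with $E_N(\mu)=\sum_{k\leq N}(\lambda_k(\mu)-1)$.

\subsection{Main result}

\begin{thm}[United-atom bound]\label{thm:main}
There exist universal constants $\nu_*,c,C>0$ with the following property. Let $N\geq1$, $\alpha\geq0$ and let $\mu\geq0$ be a measure of mass $\nu>0$, with $\alpha N\leq\nu\leq\nu_*$. Then
\begin{equation}
E_N(\mu)\geq E_N(\nu\delta_0)+c\iint d(y,z)^{2\sqrt{1-\nu^2}}\,d\mu(y)\,d\mu(z).
\label{eq:main}
\end{equation}
In particular, the point charges are the only minimizers of $E_N$ at fixed mass.

The exponent is optimal. If the support of $\mu$ has diameter at most $\nu$, then
\begin{equation}
E_N(\mu)\leq E_N(\nu\delta_0)+C\nu^{-\frac13}\iint d(y,z)^{2\sqrt{1-\nu^2}}\,d\mu(y)\,d\mu(z).
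\label{eq:upper}
\end{equation}
\end{thm}

The proof is given in Section~\ref{sec:proof_main}. For a diatomic molecule with nuclei at distance $R$, the theorem says that the electronic energy rises from its united-atom value like $R^{2s}$, with constants independent of $N$. In the non-relativistic theory it rises like $R^2$. The relativistic correction is therefore not a small perturbation of the difference $E_N(\mu)-E_N(\nu\delta_0)$ when $\mu$ is very concentrated.

The idea of the proof is to use the ground state $\gamma$ of the molecule as a trial state for the atoms $\nu\delta_y$. We have $\cE_\mu(\gamma)=\int\cE_{\nu\delta_y}(\gamma)\,dm(y)$, but $\gamma$ overlaps the Dirac sea of the atom, and removing this overlap costs energy. We remove it with the iteration of S\'er\'e~\cite{Sere}. That the cost is of second order was observed by Meng~\cite{Meng}, and Lemma~\ref{lem:trial} is a version of this fact which is uniform in $N$.

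Two new arguments compensate for this cost. The first is that $\gamma$ cannot be almost optimal for two different atoms at once (Proposition~\ref{prop:two}). This suffices unless the size of $\mu$ is of order $\nu^2$ or less. The second argument treats these concentrated measures, through an expansion of the orbitals near the nuclei. Both rely on estimates which are uniform in $N$. We obtain them by viewing the Dirac--Fock equations, exchange term included, as a single \emph{local} equation for the family of all orbitals.

\section{Sums of eigenvalues}\label{sec:sums}

Taking $\alpha=0$ in Theorem~\ref{thm:main} gives a comparison of the whole discrete spectrum of~\eqref{eq:op} with that of the hydrogenic operator.

\begin{corollary}[Majorization of the spectrum]\label{cor:sums}
Let $\mu\geq0$ have mass $0<\nu\leq\nu_*$. For every $N\geq1$,
$$\sum_{k=1}^N\lambda_k(\mu)\geq\sum_{k=1}^N\lambda_k(\nu\delta_0),$$
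with equality only if $\mu$ is a point charge. Consequently,
$$\sum_{k=1}^Nf\big(\lambda_k(\mu)\big)\leq\sum_{k=1}^Nf\big(\lambda_k(\nu\delta_0)\big)$$
for every convex non-increasing function $f$ on $[0,1]$.
\end{corollary}

The second inequality follows from the first by convexity and summation by parts. It applies for instance to all the Riesz means $\sum_k(E-\lambda_k)_+^\kappa$ with $\kappa\geq1$ and $E<1$.

For Schr\"odinger operators, each of the sums $\lambda_1+\cdots+\lambda_N$ is concave in $\mu$. One could hope that this persists for Dirac operators when $\nu$ is small, which would explain Corollary~\ref{cor:sums}. It does not.

\begin{thm}[Failure of concavity]\label{thm:nonconcave}
For every sufficiently small $\nu>0$, the function $\mu\mapsto\sum_{k=1}^4\lambda_k(\mu)$ is not concave on the set of non-negative measures of mass $\nu$.
\end{thm}

The proof is given in Section~\ref{sec:proof_nonconcave}.

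\section{Trial states and a priori estimates}\label{sec:prelim}

From now on $c$ and $C$ are positive universal constants, which may change from line to line, and $\nu$ is smaller than a universal constant. Since $1-s\leq\nu^2$, we have $\nu^{s-1}\leq C$.

We regard a family of spinors $\Phi=(\varphi_j)$ as one function with values in $\C^4\otimes\ell^2$, and set $\gamma_\Phi=\sum_j|\varphi_j\rangle\langle\varphi_j|$. Then $\rho_{\gamma_\Phi}=|\Phi|^2$. Operators act on each $\varphi_j$, whereas matrices on $\ell^2$ act from the right: $(\Phi M)_j=\sum_k\varphi_kM_{kj}$. A norm without subscript is the $L^2$ norm or the operator norm.

We use the inequalities of Hardy, $|x-z|^{-2}\leq4p^2$, and Kato, $|x-z|^{-1}\leq\frac\pi2|p|$, and the Sobolev embedding $L^{3/2}\subset\dot H^{-1/2}$. They all hold for functions with values in a Hilbert space. Expanding in rank-one operators, one obtains from the first two
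\begin{align}
\norm{G_Qu}&\leq4\Tr|Q|\,\norm{\nabla u},\label{eq:G1}\\
\norm{G_{\gamma_\Phi-\gamma_{\Phi'}}}&\leq\pi\norm{\Phi-\Phi'}_{H^{1/2}}\big(\norm{\Phi}_{H^{1/2}}+\norm{\Phi'}_{H^{1/2}}\big).\label{eq:G2}
\end{align}
We also recall that $0\leq G_\gamma\leq\rho_\gamma\ast|x|^{-1}$ for $\gamma\geq0$. By~\eqref{eq:hyp} and~\eqref{eq:G1}, every $H=H_{\mu,\gamma}$ with $\gamma\in\Gamma_N$ satisfies
\begin{equation}
\norm{(H-D_0)u}\leq6\nu\norm{\nabla u},\qquad\text{hence}\qquad\tfrac12|D_0|\leq|H|\leq\tfrac32|D_0|.
\label{eq:equiv}
\end{equation}
In particular $H$ is self-adjoint on $H^1$. By the spectral theorem,
\begin{equation}
\norm{P^-_{\mu,\gamma}u}_{H^{1/2}}\leq C\norm{(H_{\mu,\gamma}-\lambda)u}_{H^{-1/2}}\qquad\text{for all }\lambda\geq0.
\label{eq:residual}
\end{equation}

\subsection{Trial states}

\begin{lemma}[Removing the overlap with the sea]\label{lem:trial}
If $\gamma_\Phi\in\Gamma_N$ and $\norm{\Phi}_{H^{1/2}}^2\leq2N$, then
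$$E_N(\mu)\leq\cE_\mu(\gamma_\Phi)+C\norm{P^-_{\mu,\gamma_\Phi}\Phi}^2_{H^{1/2}}.$$
\end{lemma}

\begin{proof}
Define $\Phi_0=\Phi$ and $\Phi_{n+1}=P_n^+\Phi_n$, where $\gamma_n=\gamma_{\Phi_n}\in\Gamma_N$, $H_n=H_{\mu,\gamma_n}$ and $P_n^\pm=P^\pm_{\mu,\gamma_n}$. Let
$$\theta_n=\norm{P_n^-\Phi_n}_{H^{1/2}}=\norm{\Phi_{n+1}-\Phi_n}_{H^{1/2}}.$$
By~\eqref{eq:equiv} we have $\theta_0\leq\sqrt{6N}$. In the formula
$$P^-_{n+1}-P^-_n=\frac1{2\pi}\int_\R(H_{n+1}+it)^{-1}(H_{n+1}-H_n)(H_n+it)^{-1}\,dt,$$
the integrand has norm at most $C(1+|t|)^{-3/2}\norm{H_{n+1}-H_n}$ from $L^2$ to $H^{1/2}$.

Assume that $\theta_k\leq2^{-k}\theta_0$ for $k\leq n$. Then $\norm{\Phi_k}_{H^{1/2}}\leq7\sqrt N$ for $k\leq n+1$, and~\eqref{eq:G2} gives $\norm{H_{n+1}-H_n}\leq C\alpha\sqrt N\,\theta_n$. Since $P_n^-\Phi_{n+1}=0$,
$$\theta_{n+1}=\norm{(P^-_{n+1}-P_n^-)\Phi_{n+1}}_{H^{1/2}}\leq C\alpha N\theta_n\leq\frac{\theta_n}2.$$
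Hence $\Phi_n$ converges in $H^{1/2}$, and the density matrix of the limit satisfies the constraint in~\eqref{eq:def_E}.

Let $Q=\gamma_{n+1}-\gamma_n$. We drop the exchange energy of $Q$ and use Kato's inequality for its direct energy. This gives
\begin{align*}
\cE_\mu(\gamma_{n+1})-\cE_\mu(\gamma_n)&\leq\pscal{P_n^-\Phi_n,(1-H_n)P_n^-\Phi_n}+\frac\alpha2\iint\frac{\rho_Q(x)\rho_Q(x')}{|x-x'|}\,dx\,dx'\\
&\leq C(1+\alpha N)\theta_n^2.
\end{align*}
It remains to sum over $n$.
\end{proof}

\subsection{Estimates on ground states}
We fix a minimizer $\gamma$ for $E_N(\mu)$, written as in~\eqref{eq:DF}, and set
$$\Psi=(\psi_j)=(\sqrt{n_j}\,u_j),\qquad\Lambda={\rm diag}(\lambda_j),\qquad\rho=|\Psi|^2,\qquad U=\rho\ast\frac1{|x|}.$$
The upper and lower spinors of $\Psi$ are denoted by $\Psi^{\rm up}$ and $\Psi^{\rm low}$.

For $u$ in the range of $\gamma$ we have $\norm{H_{\mu,\gamma}u}\leq\norm u$. By~\eqref{eq:equiv}, this implies $\norm u^2+\norm{\nabla u}^2\leq(\norm u+6\nu\norm{\nabla u})^2$. Therefore
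\begin{equation}
\norm{\nabla u}\leq16\nu\norm u,\qquad\norm{\nabla\Psi}\leq16\nu\sqrt N,\qquad\alpha U\leq32\nu^2,
\label{eq:grad}
\end{equation}
where the last bound follows from Hardy's inequality.

The exchange term of the equations equals $-\alpha\Psi(x)M(x)$, with
$$M_{kj}(x)=\int\frac{\psi_k(x')^*\psi_j(x')}{|x-x'|}\,dx'.$$
The matrix $M(x)$ is non-negative and has trace $U(x)$. Hence~\eqref{eq:DF} takes the local form
\begin{equation}
D_0\Psi=\Psi\,\big(V_\mu+\Omega(x)\big),\qquad -\tfrac12\leq\Omega(x):=\Lambda-\alpha\big(U(x)-M(x)\big)\leq1.
\label{eq:local}
\end{equation}

\begin{lemma}[Bounds uniform in $N$]\label{lem:bounds}
For every $z\in\R^3$,
\begin{gather}
\int_{B_{1/\nu}(z)}\Big(\nu^2\rho+|\nabla\Psi|^2+|\Psi^{\rm low}|^2\Big)+\int_{\R^3}\frac{\rho(x)}{|x-z|^2}\,dx\leq C\nu^2,\label{eq:A1}\\
\norm{\Psi}_{L^{18}(B_{1/\nu}(z))}\leq C\nu^{4/3}.\label{eq:A2}
\end{gather}
\end{lemma}

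\begin{proof}
Multiplication by $\alpha_k$ on the left and by $V_\mu+\Omega$ on the right are commuting self-adjoint operators on $\C^4\otimes\ell^2$. For a real function $h$, the cross term therefore vanishes when we square $D_0(h\Psi)=h\Psi(V_\mu+\Omega)-i(\ba\cdot\nabla h)\Psi$. We obtain
$$|D_0(h\Psi)|^2\leq(1+V_\mu)^2h^2\rho+|\nabla h|^2\rho.$$
We integrate, and use $D_0^2=p^2+1$ and Hardy's inequality. For $h$ bounded with $|\nabla h|\Psi\in L^2$, this gives
\begin{equation}
(1-4\nu^2)\norm{\nabla(h\Psi)}^2\leq2\int V_\mu h^2\rho+\int|\nabla h|^2\rho.
\label{eq:IMS}
\end{equation}

Let $0\leq h_r\leq1$ be equal to $1$ on $B_r(z)$ and supported in $B_{2r}(z)$, with $|\nabla h_r|\leq1/r$. Let $n(r)=\sup_z\int_{B_r(z)}\rho$. Since $0\leq h_r\gamma h_r\leq1$, the Lieb--Thirring inequality~\cite{LT} gives $\norm{\nabla(h_r\Psi)}^2\geq c\int(h_r^2\rho)^{5/3}$. In addition, $\int_{B_{2r}(z)}V_\mu^{5/2}\leq C\nu^{5/2}r^{1/2}$. By Young's inequality,~\eqref{eq:IMS} then implies
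\begin{equation}
\frac c{r^2}\Big(\int_{B_r(z)}\rho\Big)^{5/3}\leq\norm{\nabla(h_r\Psi)}^2\leq C\nu^{5/2}r^{1/2}+\frac{C\,n(r)}{r^2}.
\label{eq:LT}
\end{equation}
Taking the supremum over $z$, we find $n(r)\leq C(\nu r)^{3/2}$ for $r\geq1/\nu$. Inserting this in~\eqref{eq:LT} gives $\norm{\nabla(h_{1/\nu}\Psi)}\leq C\nu$.

The lower component of~\eqref{eq:local} reads $\Psi^{\rm low}(1+V_\mu+\Omega)=\sigma\cdot p\,\Psi^{\rm up}$, so that $|\Psi^{\rm low}|\leq C|\nabla\Psi|$. This bounds the first integral in~\eqref{eq:A1}. For the second one, we use Hardy's inequality for $h_{1/\nu}\Psi$, and the bound on $n(r)$ on dyadic shells outside of $B_{1/\nu}(z)$.

To prove~\eqref{eq:A2}, let $w=\min(\rho,k)$ and $h=h_{1/\nu}w$. Set $T=\norm{\nabla(h\Psi)}$ and $S=\norm{w\Psi}_{L^2(B_{2/\nu}(z))}$. By~\eqref{eq:A1} and Sobolev's inequality, $S\leq\norm{\Psi}^3_{L^6(B_{2/\nu}(z))}\leq C\nu^3$. We have $\sqrt\rho\,|\nabla w|\leq\frac23|\nabla(w\sqrt\rho)|$ and $|\nabla(h\sqrt\rho)|\leq|\nabla(h\Psi)|$, hence $\norm{\sqrt\rho\,\nabla h}\leq\frac23T+2\nu S$. Now~\eqref{eq:IMS} gives
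$$(1-4\nu^2)T^2\leq4\nu ST+\big(\tfrac23T+2\nu S\big)^2.$$
Thus $\norm{h\Psi}_{L^6}\leq CT\leq C\nu S\leq C\nu^4$, and we let $k\to\infty$.
\end{proof}

By covering, the same bounds hold on balls of radius $C/\nu$.

\begin{lemma}[Moving a nucleus]\label{lem:move}
For all $y,z\in\R^3$,
$$\norm{(V_y-V_z)\Psi}_{L^{3/2}+L^2}\leq C\nu^{3/2}d(y,z)^{5/6}.$$
\end{lemma}

\begin{proof}
If $d(y,z)=1$, the $L^2$ norm is at most $C\nu^2$ by~\eqref{eq:A1}. Assume that $d(y,z)<1$. By scaling, $\norm{V_y-V_z}_{L^{18/11}}=C\nu|y-z|^{5/6}$. H\"older's inequality and~\eqref{eq:A2} then give the claimed bound in $L^{3/2}(B_{2/\nu}(y))$. Outside of this ball we have $|V_y-V_z|\leq d(y,z)V_y$, and we use~\eqref{eq:A1}.
\end{proof}

\subsection{Comparing two atoms}
We introduce
$$g(y)=\cE_{\nu\delta_y}(\gamma)-E_N(\nu\delta_0),\qquad L(y)=\norm{(V_y-V_\mu)\Psi}_{H^{-1/2}}.$$
Since the energy is affine in the charge distribution,
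\begin{equation}
\Delta:=E_N(\mu)-E_N(\nu\delta_0)=\int g\,dm,\qquad g(y)-g(z)=\nu\big(U(z)-U(y)\big).
\label{eq:Delta}
\end{equation}
By Lemma~\ref{lem:move},
\begin{equation}
L(y)^2\leq C\nu^3\int d(y,z)^{5/3}\,dm(z).
\label{eq:L}
\end{equation}

\begin{prop}[No state is optimal for two atoms]\label{prop:two}
There exist universal constants $c_0,C_0>0$ such that, for all $y,z\in\R^3$,
\begin{equation}
g(y)+g(z)+C_0\big(L(y)^2+L(z)^2\big)\geq c_0\,\nu^2d(y,z)^2.
\label{eq:two}
\end{equation}
\end{prop}

\begin{proof}
We have $H_{\nu\delta_z,\gamma}\Psi-\Psi\Lambda=(V_\mu-V_z)\Psi$. Lemma~\ref{lem:trial} and~\eqref{eq:residual} thus give
\begin{equation}
g(z)+CL(z)^2\geq0\qquad\text{for all }z.
\label{eq:one}
\end{equation}
This covers the case $y=z$. For $y\neq z$ we distinguish two cases, according to the number of electrons in the ball $B=B_{1/(\eta\nu)}(y)$. The small universal constant $\eta$ is fixed in the first case.

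\subsubsection*{Case 1. $\int_B\rho\leq\eta^2$}
We move one electron into the lowest orbital at $y$. Let $u$ be a normalized eigenfunction of $D_0-V_y$ for the eigenvalue $s$. Its density is proportional to $|x-y|^{2s-2}e^{-2\nu|x-y|}$~\cite{Thaller}, and $\norm{\nabla u}\leq16\nu$ as in~\eqref{eq:grad}. We have
$$\tau:=\norm{\gamma^{1/2}u}\leq\Big(\int_B\rho\Big)^{1/2}+\norm{u}_{L^2(\R^3\setminus B)}\leq C\eta.$$
The Cauchy--Schwarz inequality on $B$ and~\eqref{eq:A1} give
$$U(y)\leq C\eta\nu+\eta\nu N\leq C\eta\nu N.$$

Let $v=(1-\gamma)u$ and $\Phi=\big(\sqrt{1-1/N}\,\Psi,\,v\big)$. Since $|v\rangle\langle v|\leq(1-\gamma)^2\leq1-\gamma$, we have $\gamma_\Phi\in\Gamma_N$. Moreover $\norm{\Phi}_{H^1}^2\leq2N$ by~\eqref{eq:grad}. The interaction energy is non-negative and vanishes for operators of rank one. With $T_y=D_0-1-V_y$, we therefore get
$$\cE_{\nu\delta_y}(\gamma_\Phi)\leq\cE_{\nu\delta_y}(\gamma)-\frac1N\Tr T_y\gamma+\pscal{v,T_yv}+\alpha\int U|v|^2.$$

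We estimate the last three terms. First, by~\eqref{eq:equiv} and~\eqref{eq:grad},
$$\pscal{u_j,(D_0-1)u_j}\geq-2\norm{\1_{\R_-}(D_0)u_j}_{H^{1/2}}^2\geq-2\norm{(D_0-\lambda_j)u_j}^2\geq-C\nu^4.$$
Hence $-N^{-1}\Tr T_y\gamma\leq C\nu^4+\nu U(y)/N\leq C\nu^4+C\eta\nu^2$.

Next, $T_y\leq H_{\mu,\gamma}-1+V_\mu$ and $H_{\mu,\gamma}\leq1$ on the range of $\gamma$. Hardy's inequality and~\eqref{eq:grad} give $\pscal{\gamma u,T_y\gamma u}\leq32\nu^2\tau^2$. Thus
$$\pscal{v,T_yv}=(s-1)(1-2\tau^2)+\pscal{\gamma u,T_y\gamma u}\leq-\frac{\nu^2}2+C\eta^2\nu^2.$$

Finally, $\int U|u|^2\leq U(y)$ by Newton's theorem, so that
$$\alpha\int U|v|^2\leq2\alpha U(y)+64\nu^2\tau^2\leq C\eta\nu^2.$$

It remains to estimate the overlap with the sea. Let $H'=H_{\nu\delta_y,\gamma_\Phi}$ and $P'=P^-_{\nu\delta_y,\gamma_\Phi}$. Since $\Tr|\gamma_\Phi-\gamma|\leq2$, the bounds~\eqref{eq:G1}, \eqref{eq:grad} and~\eqref{eq:A1} imply
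\begin{gather*}
\norm{H'\Psi-\Psi\Lambda}\leq\norm{(V_\mu-V_y)\Psi}+8\alpha\norm{\nabla\Psi}\leq C\nu^2,\\
\norm{(H'-s)u}=\alpha\norm{G_{\gamma_\Phi}u}\leq C\nu^2.
\end{gather*}
From $\gamma u=\sum_j\pscal{\psi_j,u}\psi_j$ we get $\norm{P'\gamma u}_{H^{1/2}}\leq\norm{P'\Psi}_{H^{1/2}}$. Hence $\norm{P'\Phi}_{H^{1/2}}\leq C\nu^2$ by~\eqref{eq:residual}, and Lemma~\ref{lem:trial} yields
$$g(y)\geq\frac{\nu^2}2-C\eta\nu^2-C\nu^4.$$
We fix $\eta$ so that $g(y)\geq\nu^2/4$ for small $\nu$. Together with~\eqref{eq:one}, this proves~\eqref{eq:two}.

\subsubsection*{Case 2. $\int_B\rho>\eta^2$}
We deform $\gamma$ along the difference of the two electric fields. Write $d=d(y,z)$. By~\eqref{eq:A1}, there is a universal $\kappa\in(0,1)$ such that $\int_{B_{2\kappa/\nu}(w)}\rho\leq\eta^2/4$ for all $w$. Let
$$\Sigma=B_{2/(\eta\nu)}(y)\setminus\big(B_{\kappa/\nu}(y)\cup B_{\kappa/\nu}(z)\big).$$
Choose $0\leq\zeta\leq1$ smooth and supported in $\Sigma$, equal to $1$ on $B\setminus(B_{2\kappa/\nu}(y)\cup B_{2\kappa/\nu}(z))$, with $|\nabla^k\zeta|\leq C\nu^k$ for $k\leq2$. Then $\int\zeta\rho\geq\eta^2/2$.

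On $\Sigma$, the field $F=\nabla(V_y-V_z)$ satisfies
$$|F|\geq c\,\nu^3d,\qquad|\nabla^kF|\leq C\nu^{3+k}d\quad(k\leq2).$$
The upper bounds follow from the mean value theorem if $d\leq\kappa/2$, and are clear otherwise. For the lower bound at points where $|x-z|\leq4/(\eta\nu)$, we use the elementary inequality
$$\left|\frac{a}{|a|^3}-\frac{b}{|b|^3}\right|\geq\frac{|a-b|}{\max(|a|,|b|)^3}.$$
At the other points, $|F|\geq\frac34\nu|x-y|^{-2}$. The vector field $X=\zeta F/(\nu^4d)$ therefore satisfies
\begin{equation}
|\nabla^kX|\leq C\nu^{k-1}\quad(k\leq2),\qquad\int\rho\,X\cdot F\geq c\,\nu^2d.
\label{eq:X}
\end{equation}

For $|t|$ below a universal constant, $\phi_t(x)=x+tX(x)$ is a diffeomorphism with $|t\nabla X|\leq1/2$. Let $J_t$ be its Jacobian, $\cU_tf=\sqrt{J_t}\,f\circ\phi_t$, and $\Psi_t=\cU_t^{-1}\Psi$. The unitary $\cU_t$ is uniformly bounded on $H^1$, hence $\cU_t^{-1}$ is uniformly bounded on $H^{-1/2}$. Conjugation by $\cU_t$ replaces $V_w$ by $V_w\circ\phi_t$, the kernel $|x-x'|^{-1}$ by $k_t=|\phi_t(x)-\phi_t(x')|^{-1}$, and $p$ by
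$$p_t=(\nabla\phi_t)^{-\top}\Big(p+\frac i2\nabla\log J_t\Big).$$
For $n=1,2$ and $w\in\{y,z\}$, the bounds~\eqref{eq:X} give
\begin{equation}
\begin{gathered}
|\partial_t^np_t\Psi|\leq C\1_\Sigma\big(|\nabla\Psi|+\nu|\Psi|\big),\qquad|\partial_t^n(V_w\circ\phi_t)|\leq C\nu^2\1_\Sigma,\\
|\partial_t^nk_t|\leq C\,\frac{\1_\Sigma(x)+\1_\Sigma(x')}{|x-x'|}.
\end{gathered}
\label{eq:derivatives}
\end{equation}

The energy $e_w(t)=\cE_{\nu\delta_w}(\gamma_{\Psi_t})$ equals
\begin{multline*}
2\,{\rm Re}\pscal{\Psi^{\rm low},\sigma\cdot p_t\Psi^{\rm up}}-2\norm{\Psi^{\rm low}}^2-\int\rho\,V_w\circ\phi_t\\
+\frac\alpha2\iint k_t\,\big(\rho(x)\rho(x')-|\gamma(x,x')|^2\big)\,dx\,dx'.
\end{multline*}
By~\eqref{eq:derivatives}, \eqref{eq:A1} and the bound $\alpha U\leq32\nu^2$, we have $|e_w''(t)|\leq C\nu^2$. Moreover,
$$e_y'(0)-e_z'(0)=-\int\rho\,X\cdot F\leq-c\,\nu^2d.$$

Similarly, $\cU_t\big(H_{\nu\delta_w,\gamma_{\Psi_t}}\Psi_t-\Psi_t\Lambda\big)=(V_\mu-V_w)\Psi+R_t$, where
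$$|R_t|\leq C|t|\,\1_\Sigma\big(|\nabla\Psi|+\nu|\Psi|\big)+C|t|\,\alpha|\Psi|\Big(\1_\Sigma U+(\1_\Sigma\rho)\ast\frac1{|x|}\Big).$$
Here the exchange term has been written as in~\eqref{eq:local}. The change in the matrix $M(x)$ has norm at most $\int|k_t-k_0|\,\rho(x')\,dx'$. By~\eqref{eq:A1}, and Minkowski's inequality for the convolution, $\norm{R_t}\leq C|t|\nu$.

Since $\gamma_{\Psi_t}\in\Gamma_N$ and $\norm{\Psi_t}_{H^1}^2\leq N(1+C\nu^2)$, Lemma~\ref{lem:trial} and~\eqref{eq:residual} give
$$E_N(\nu\delta_0)\leq e_w(t)+CL(w)^2+Ct^2\nu^2.$$
We add this inequality for $(y,t)$ and for $(z,-t)$, with $t>0$, and find
$$g(y)+g(z)+C\big(L(y)^2+L(z)^2\big)\geq c\,t\,\nu^2d-Ct^2\nu^2.$$
Choosing for $t$ a small universal multiple of $d$ proves~\eqref{eq:two}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof_main}

We start with a lemma on the massless Coulomb equation. Let $\epsilon=\nu/(1+s)$ and $\hat x=x/|x|$. For $\xi\in\C^4\otimes\ell^2$, define
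$$\Phi_\xi(x)=|x|^{s-1}\big(1+i\epsilon\,\ba\cdot\hat x\big)\xi.$$
Since $\nu\epsilon=1-s$, a direct computation gives
\begin{equation}
(\ba\cdot p-V_0)\Phi_\xi=0,\qquad|\Phi_\xi|^2=(1+\epsilon^2)|\xi|^2|x|^{2s-2}.
\label{eq:hom}
\end{equation}
Here $V_0=\nu/|x|$. The important point is that this density is radial for every $\xi$. We fix a smooth function $0\leq\chi\leq1$, equal to $1$ on $B_1$ and supported in $B_2$.

\begin{lemma}[Expansion at a point nucleus]\label{lem:expansion}
Let $f\in L^6(\R^3,\C^4\otimes\ell^2)$ be supported in $B_2$. The equation $(\ba\cdot p-V_0)\Phi=f$ has a solution $\Phi=\chi\Phi_\xi+h\in\dot H^{1/2}$ such that
$$|\xi|+\norm{\Phi}_{\dot H^{1/2}}\leq C\norm f_{L^6},\qquad|h(x)|\leq C\norm f_{L^6}\min\big(|x|^{1/2},|x|^{-3/2}\big).$$
\end{lemma}

\begin{proof}
Let $\mathcal G(x)=i\ba\cdot x/(4\pi|x|^3)$ be the fundamental solution of $\ba\cdot p$. Suppose that either $|k|\leq\min(|x|^{-1/2},|x|^{-5/2})$, or $k$ is supported in $B_2$ with $\norm k_{L^6}\leq1$. Then $v=\mathcal G\ast k$ satisfies
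$$|v(x)|\leq C(1+|x|)^{-3/2},\qquad|v(x)-v(0)|\leq C|x|^{1/2}.$$
For the second bound, note that both $\int|\mathcal G(x-x')-\mathcal G(-x')|\,|x'|^{-1/2}dx'$ and $\norm{\mathcal G(x-\cdot)-\mathcal G(-\cdot)}_{L^{6/5}}$ are finite and homogeneous of degree $1/2$ in $x$.

Consider the Banach space of pairs $(\xi,h)$ with the norm $|\xi|+\|h/\min(|x|^{1/2},|x|^{-3/2})\|_{L^\infty}$, and the affine map
$$(\xi,h)\mapsto\big(v(0),\,v-\chi\,v(0)\big),\qquad v=\mathcal G\ast\Big(f+V_0h+i(\ba\cdot\nabla\chi)(\Phi_\xi-\xi)\Big).$$
We have $|\Phi_\xi-\xi|\leq C\nu|\xi|$ on the support of $\nabla\chi$. The linear part of the map therefore has norm at most $C\nu$, and there is a fixed point of norm at most $C\norm f_{L^6}$. It satisfies $\ba\cdot p\,h=f+V_0h+i(\ba\cdot\nabla\chi)\Phi_\xi$. By~\eqref{eq:hom}, this is the equation for $\Phi=\chi\Phi_\xi+h$. Finally, $\Phi\in L^3$ and $\norm{\ba\cdot p\,\Phi}_{L^{3/2}}\leq C\norm f_{L^6}$, which gives the bound in $\dot H^{1/2}$.
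\end{proof}

We turn to the proof of the theorem. Recall $\Delta$ from~\eqref{eq:Delta} and let
$$\cD=\iint d(y,z)^2\,dm(y)\,dm(z).$$
The inequality~\eqref{eq:main} to be proved is $\Delta\geq c\,\nu^2\iint d(y,z)^{2s}\,dm\,dm$.

\subsubsection*{Step 1. Measures which are not too concentrated}
We integrate~\eqref{eq:two} against $m\otimes m$. By~\eqref{eq:L} and Jensen's inequality,
$$2\Delta\geq c_0\nu^2\cD-C\nu^3\cD^{5/6}.$$
Hence there is a universal $K\geq1$ such that $\Delta\geq c_0\nu^2\cD/4$ when $\cD\geq K\nu^6$. In this case $\iint d^{2s}\,dm\,dm\leq\cD^s\leq\nu^{6(s-1)}\cD\leq C\cD$, and~\eqref{eq:main} follows.

In Steps 2 to 5 we assume that $\cD<K\nu^6$.

\subsubsection*{Step 2. Choice of the origin}
The continuous function $z\mapsto\int\min(|y-z|^2,\nu^2)\,dm(y)$ tends to $\nu^2$ at infinity. Its average with respect to $m$ is at most $\cD/\nu^2\leq K\nu^4$. It therefore has a minimizer, which we take as the origin. Then
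\begin{equation}
\omega:=\int\min\Big(\frac{|y|^2}{\nu^2},1\Big)\,dm(y)\leq\frac{\cD}{\nu^4}\leq\frac14,\qquad\int_{B_\nu}y\,dm(y)=0.
\label{eq:center}
\end{equation}
For the second relation, note that the function is bounded above by $\int_{B_\nu}|y-z|^2dm(y)+\nu^2m(\R^3\setminus B_\nu)$, with equality at $z=0$.

Let $d(y)=d(y,0)$. By~\eqref{eq:center} we have $\int_{B_\nu}d(z)^2\,dm\leq\cD$ and $m(B_\nu)\geq1/2$. Integrating $d(y)^2\leq2d(y,z)^2+2d(z)^2$ over $z\in B_\nu$ and $y\in\R^3$, we obtain
$$\cD_0:=\int d(y)^2\,dm(y)\leq8\cD\leq C\nu^6.$$

We decompose $W:=V_0-V_\mu=\Win+\Wout$, where $\Win=\int_{B_\nu}(V_0-V_y)\,dm(y)$. We claim that, for $t\in[1/2,1]$,
\begin{equation}
\norm{|x|^{t-1}\Win}^2_{L^{3/2}}\leq C\nu^2\ell^{2t},\qquad\text{where}\quad\ell^{2t}=\int_{B_\nu}|y|^{2t}\,dm(y).
\label{eq:Win}
\end{equation}
Indeed, on the shell $S_r=B_{2r}\setminus B_r$ we have $\norm{\Win}_{L^{3/2}(S_r)}\leq C\nu r$, and also
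$$\norm{\frac1{|x|}-\frac1{|x-y|}+\frac{x\cdot y}{|x|^3}}_{L^{3/2}(S_r)}\leq Cr\min\Big(\frac{|y|}r,\frac{|y|^2}{r^2}\Big)\leq Cr\Big(\frac{|y|}r\Big)^{2t}.$$
The dipole term integrates to zero by~\eqref{eq:center}. Hence $\norm{\Win}_{L^{3/2}(S_r)}\leq C\nu r\min(1,(\ell/r)^{2t})$, and~\eqref{eq:Win} follows by summing over dyadic $r$.

The same cancellation gives $|\Win|\leq C\nu|x|^{-3}\int_{B_\nu}|y|^2dm$ for $|x|\geq1$. By~\eqref{eq:A1}, this implies
\begin{equation}
\norm{(1-\chi)\Win\Psi}\leq C\nu^2\int_{B_\nu}|y|^2\,dm(y)\leq C\cD_0.
\label{eq:tail}
\end{equation}
Finally, $d(y)\geq\nu^2$ outside of $B_\nu$, so that Lemma~\ref{lem:move} gives
\begin{equation}
\norm{\Wout\Psi}^2_{L^{3/2}+L^2}\leq C\nu^3\int_{\R^3\setminus B_\nu}d(y)^{5/3}\,dm(y)\leq C\nu^{7/3}\cD_0.
\label{eq:Wout}
\end{equation}

\subsubsection*{Step 3. The orbitals near the origin}
By~\eqref{eq:local},
$$(\ba\cdot p-V_0)(\chi\Psi)=f-W\chi\Psi,\qquad f=\chi(\Psi\Omega-\beta\Psi)-i(\ba\cdot\nabla\chi)\Psi,$$
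and $\norm f_{L^6}\leq C\nu^{4/3}$ by~\eqref{eq:A2}. Let $\Phi=\chi\Phi_\xi+h$ be given by Lemma~\ref{lem:expansion}, and set
$$a=(1+\epsilon^2)|\xi|^2\leq C\nu^{8/3},\qquad\Theta=\chi\Psi-\Phi.$$
Then $(\ba\cdot p-V_0)\Theta=-W\chi\Psi$, and Kato's inequality gives
\begin{equation}
\norm{\Theta}_{\dot H^{1/2}}\leq2\norm{W\chi\Psi}_{\dot H^{-1/2}}\leq C\nu^{3/2}\cD_0^{5/12}\leq C\nu^4,
\label{eq:Theta}
\end{equation}
where we have also used Lemma~\ref{lem:move}.

We need a second estimate, which is linear in $m$. Since $|\Phi|\leq\sqrt a\,|x|^{s-1}+C\nu^{4/3}$, the bound~\eqref{eq:Win} with $t=s$ and $t=1$ gives
$$\norm{\Win\Phi}^2_{L^{3/2}}\leq C\cR,\qquad\text{where}\quad\cR:=\nu^2a\int_{B_\nu}|y|^{2s}\,dm(y)+\nu^{7/3}\cD_0.$$
We write $W\chi\Psi=\Win\Phi+\Win\Theta+\Wout\chi\Psi$. By Kato's inequality, $\norm{\Win\Theta}_{\dot H^{-1/2}}\leq\pi\nu\norm{\Theta}_{\dot H^{1/2}}$, so this term can be absorbed on the left of~\eqref{eq:Theta}. Using~\eqref{eq:tail} and~\eqref{eq:Wout}, we obtain
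\begin{equation}
\norm{\Theta}^2_{\dot H^{1/2}}+\norm{\Win\chi\Psi}^2_{\dot H^{-1/2}}+L(0)^2\leq C\cR.
\label{eq:second}
\end{equation}

\subsubsection*{Step 4. Expansion of the electronic potential}
We split $\rho=\rho_0+\rho_1+\rho_2$, with
$$\rho_0=a|x|^{2s-2}\1_{B_1},\qquad\rho_2=\chi^2\rho-|\Phi|^2=2\,{\rm Re}\pscal{\chi\Psi,\Theta}_{\C^4\otimes\ell^2}-|\Theta|^2,$$
and we let $U_k=\rho_k\ast|x|^{-1}$. For $|y|\leq1$, Newton's theorem gives
$$\nu\big(U_0(0)-U_0(y)\big)=A|y|^{2s},\qquad A=\frac{2\pi\nu a}{s(2s+1)}\leq C\nu^{11/3}.$$
By Kato's inequality,~\eqref{eq:Theta} and~\eqref{eq:second},
\begin{equation}
\norm{U_2}_{L^\infty}\leq C\nu^{4/3}\nu^4=C\nu^{16/3},\qquad\left|\int\Win\,\rho_2\right|\leq C\cR.
\label{eq:U2}
\end{equation}

On $B_1$ we have $\rho_1=|\Phi|^2-|\Phi_\xi|^2$, by~\eqref{eq:hom}. Outside of $B_1$ we have $\rho_1=(1-\chi^2)\rho+|\Phi|^2$. Lemmas~\ref{lem:expansion} and~\ref{lem:bounds} thus give
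$$|\rho_1(x)|\leq C\nu^{8/3}|x|^{s-\frac12}\leq C\nu^{8/3}|x|^{2/5}\quad\text{on }B_1,\qquad\int_{|x|>1}\frac{|\rho_1|}{|x|^3}\leq C\nu^{8/3}.$$
We expand $|x-y|^{-1}$ to second order in $y$. The remainder is at most $C|y|^3|x|^{-4}$ for $|x|\geq2|y|$, and at most $|x-y|^{-1}+C|y|^2|x|^{-3}$ otherwise. For $y\in B_\nu$, it follows that
$$U_1(y)=U_1(0)+b\cdot y+Q(y)+O\big(\nu^{8/3}|y|^{12/5}\big),$$
where $b\in\R^3$ and $Q$ is a \emph{harmonic} quadratic form with $|Q(y)|\leq C\nu^{8/3}|y|^2$. By~\eqref{eq:Delta}, we have shown that for $y\in B_\nu$
\begin{equation}
g(y)-g(0)=A|y|^{2s}-\nu b\cdot y-\nu Q(y)+\nu\big(U_2(0)-U_2(y)\big)+O\big(\nu^{4+\frac1{15}}|y|^2\big).
\label{eq:expansion}
\end{equation}

\subsubsection*{Step 5. Proof of~\eqref{eq:main} for concentrated measures}
The form $Q$ has no sign. We control it by applying Proposition~\ref{prop:two} on the sphere $|y|=\nu$. Let
$$g_0=g(0)+C_0L(0)^2,$$
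which is non-negative by~\eqref{eq:two}. For $|y|\geq\nu$ we have $d(y)\geq\nu^2$ and $\cD_0\leq Cd(y)^2$. Hence $L(y)^2\leq C\nu^3d(y)^{5/3}\leq C\nu^{7/3}d(y)^2$ by~\eqref{eq:L}. The inequality~\eqref{eq:two} with $z=0$ then gives
\begin{equation}
g(y)-g(0)\geq\frac{c_0}2\nu^2d(y)^2-2g_0\qquad\text{for }|y|\geq\nu.
\label{eq:outer}
\end{equation}
We average this over $\pm y$ with $|y|=\nu$, and use~\eqref{eq:expansion} and~\eqref{eq:U2}. The errors are $O(\nu^{6+1/15})$, so that
\begin{equation}
A\nu^{2s}-\nu Q(y)\geq\frac{c_0}3\nu^6-2g_0\qquad\text{for }|y|=\nu.
\label{eq:sphere}
\end{equation}
By homogeneity,
$$A\nu^{2s-2}|y|^2-\nu Q(y)\geq\frac{c_0}3\nu^2d(y)^2-2g_0\frac{|y|^2}{\nu^2}\qquad\text{for }y\in B_\nu.$$

We now integrate~\eqref{eq:expansion} over $B_\nu$ and~\eqref{eq:outer} over its complement. The term $b\cdot y$ disappears by~\eqref{eq:center}, and the terms containing $U_2$ add up to $\int\Win\rho_2$. We obtain
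$$\Delta\geq g(0)-2\omega g_0+\frac{c_0}4\nu^2\cD_0+J-C\cR,$$
where
$$J=A\nu^{2s}\int_{B_\nu}\Big(\Big|\frac y\nu\Big|^{2s}-\Big|\frac y\nu\Big|^2\Big)\,dm(y)\geq0.$$
By~\eqref{eq:center} and~\eqref{eq:second}, $g(0)-2\omega g_0\geq g_0/2-C\cR$. Moreover, $\nu^2a\leq C\nu A$ and $A\nu^{2s-2}\leq C\nu^{11/3}$, so that
$$\cR\leq C\nu J+C\nu^{14/3}\int_{B_\nu}|y|^2\,dm(y)+\nu^{7/3}\cD_0\leq C\nu J+C\nu^{7/3}\cD_0.$$
For small $\nu$, we conclude that
\begin{equation}
\Delta\geq\frac{g_0}2+\frac J2+\frac{c_0}5\nu^2\cD_0.
\label{eq:almost}
\end{equation}

This is already~\eqref{eq:main} with the exponent $2$. To improve the exponent, we show that
\begin{equation}
\Delta\geq c\,\nu^2\int d(y)^{2s}\,dm(y).
\label{eq:last}
\end{equation}
If $g_0\geq c_0\nu^6/12$, this follows from~\eqref{eq:almost}, because the integral is at most $\cD_0^s\leq C\nu^5$. Otherwise we average~\eqref{eq:sphere} over the sphere. Since $Q$ is harmonic, this gives $A\nu^{2s}\geq c_0\nu^6/6$, and therefore
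$$J+\frac{c_0}6\nu^2\int_{B_\nu}d(y)^2\,dm\geq\frac{c_0}6\nu^6\int_{B_\nu}\Big|\frac y\nu\Big|^{2s}dm\geq c\,\nu^2\int_{B_\nu}d(y)^{2s}\,dm.$$
Outside of $B_\nu$ we have $d(y)^{2s}\leq\nu^{4(s-1)}d(y)^2\leq Cd(y)^2$. Hence~\eqref{eq:last} holds in this case too. Since $d(y,z)^{2s}\leq2d(y)^{2s}+2d(z)^{2s}$, the proof of~\eqref{eq:main} is complete.

\subsubsection*{Step 6. Proof of~\eqref{eq:upper}}
We put the barycenter of $m$ at the origin, so that $m$ is supported in $B_\nu$ and $V_0-V_\mu=\Win$. Let $I=\int|y|^{2s}dm$. We now take for $\Psi$ a ground state of the \emph{atom} $\nu\delta_0$. The constructions of Steps 3 and 4 apply to it, with $\Theta=0$ and $\rho_2=0$, because the term $W\chi\Psi$ is absent from its equation.

The expansion of Step 4 gives $\int\Win\rho\leq C\nu^{11/3}I$. The bounds~\eqref{eq:Win} and~\eqref{eq:tail} give $\norm{\Win\Psi}^2_{H^{-1/2}}\leq C\nu^{14/3}I$. Since $H_{\mu,\gamma}\Psi-\Psi\Lambda=\Win\Psi$, Lemma~\ref{lem:trial} and~\eqref{eq:residual} imply
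$$E_N(\mu)\leq E_N(\nu\delta_0)+\int\Win\rho+C\norm{\Win\Psi}^2_{H^{-1/2}}\leq E_N(\nu\delta_0)+C\nu^{11/3}I.$$
By Jensen's inequality, $I\leq\iint|y-z|^{2s}dm\,dm\leq\nu^{-4}\iint d(y,z)^{2s}d\mu\,d\mu$. This proves~\eqref{eq:upper}.\qed

\section{Proof of Theorem~\ref{thm:nonconcave}}\label{sec:proof_nonconcave}

We first derive a pointwise condition which is necessary for concavity, by perturbing with rapidly oscillating potentials. We then construct a measure which violates it. Let $S(\mu)=\sum_{k\leq4}\lambda_k(\mu)$.

\subsubsection*{Step 1. A necessary condition}
Assume that $\lambda_4(\mu)<\lambda_5(\mu)$ and that $\mu$ has a smooth positive density on an open set $\mathcal O$. Let $u_1,\dots,u_4$ be orthonormal eigenfunctions of $H=D_0-V_\mu$ for the first four eigenvalues. They are smooth on $\mathcal O$. Let $P$ be the projection on their span and
\begin{equation}
\mathcal T=\sum_{j=1}^4\Big((\lambda_j+V_\mu)|u_j|^2-{\rm Re}\;u_j^*\alpha_1p_1u_j\Big).
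\label{eq:T}
\end{equation}
We claim that $S$ is not concave if $\int w^2\mathcal T<0$ for some real $w\in C_c^\infty(\mathcal O)$.

Every real $W\in C_c^\infty(\mathcal O)$ is the potential of $\mu_W=(4\pi)^{-1}p^2W$, which has zero integral. For small $|t|$, the measure $\mu+t\mu_W$ is non-negative and has mass $\nu$. Perturbation theory~\cite{Kato} gives
$$S''[W]:=\frac{d^2}{dt^2}S(\mu+t\mu_W)\Big|_{t=0}=-2\sum_{j=1}^4\pscal{Wu_j,R_jWu_j},\qquad R_j=\frac{1-P}{H-\lambda_j}.$$

Fix $j$, and let $T=H-\lambda_j$ and $v=wu_j\in C_c^\infty(\mathcal O)$. We have $Te^{ikx_1}=e^{ikx_1}(k\alpha_1+T)$. The function
$$\varphi_k=e^{ikx_1}\sum_{n=0}^2(-1)^nk^{-n-1}(\alpha_1T)^n\alpha_1v$$
therefore satisfies $T\varphi_k=e^{ikx_1}v+O(|k|^{-3})$ in $L^2$ as $|k|\to\infty$. Also $P\varphi_k=O(|k|^{-3})$, by integration by parts. Hence
$$\pscal{e^{ikx_1}v,R_je^{ikx_1}v}=\frac{\pscal{v,\alpha_1v}}k-\frac{\pscal{v,\alpha_1T\alpha_1v}}{k^2}+O(|k|^{-3}).$$
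Now $\alpha_1T\alpha_1=2\alpha_1p_1-2(\lambda_j+V_\mu)-T$. In addition, $\pscal{v,Tv}=-i\pscal{wu_j,(\ba\cdot\nabla w)u_j}$ is both real and purely imaginary, hence zero. Adding the contributions of $\pm k$, we find
$$S''[w\cos kx_1]+S''[w\sin kx_1]=-\frac4{k^2}\int w^2\mathcal T+O(|k|^{-3}).$$
This is positive for large $k$, which proves the claim.

\subsubsection*{Step 2. Violation of the condition by hydrogenic states}
We recall some facts about the explicit eigenfunctions of $D_0-V_0$~\cite[Sec.~7.4]{Thaller}. The first eigenvalue $s$ is double, and its eigenfunctions decay like $e^{-\nu r}$, where $r=|x|$. The second one, $E=\sqrt{(1+s)/2}$, has multiplicity four. It has the orthonormal eigenfunctions
$$u_S=\begin{pmatrix}f_S(r)\,\xi\\ ig_S(r)\,\sigma\cdot\hat x\,\xi\end{pmatrix},\qquad u_P=\begin{pmatrix}f_P(r)\,\sigma\cdot\hat x\,\sigma_3\xi\\ ig_P(r)\,\sigma_3\xi\end{pmatrix},$$
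where $\xi$ runs over the canonical basis of $\C^2$. Each of the four real radial functions is a polynomial of degree one times $r^{s-1}e^{-\kappa r}$, with $\kappa=\sqrt{1-E^2}<\nu$. The ratios $g_S/f_S$ and $g_P/f_P$ have the same limit at infinity.

Write $f_S=a_S(r-r_S)r^{s-1}e^{-\kappa r}$ and $f_P=a_P(r-r_P)r^{s-1}e^{-\kappa r}$. As $\nu\to0$, the rescaled coefficients converge to those of the non-relativistic $2s$ and $2p$ functions. Thus $\nu r_S\to2$, $\nu r_P\to0$, $|a_S/a_P|\to\sqrt3$ and $\nu|\pscal{u_S,x_3u_P}|\to\sqrt3$. We fix $\nu$ so small that
\begin{equation}
r_S>r_P,\qquad|a_S|>|a_P|,\qquad\pscal{u_S,x_3u_P}\neq0.
\label{eq:facts}
\end{equation}

Let $x_*=r_*e_3$ with $r_*$ large. By~\eqref{eq:facts}, there is $\vartheta\in(-\pi/4,\pi/4)$ with $\tan\vartheta=-f_P(r_*)/f_S(r_*)$. Let $u=\sin\vartheta\,u_S+\cos\vartheta\,u_P$. Its upper spinor $u^{\rm up}$ vanishes at $x_*$. With $F=\cos\vartheta\,f_P(r_*)/r_*$, we compute at this point
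$$\sigma_1\partial_1u^{\rm up}=\sigma_2\partial_2u^{\rm up}=F\sigma_3\xi,\qquad\sigma_3\partial_3u^{\rm up}=-\theta F\sigma_3\xi,$$
where
$$\theta=\frac{r_*(r_S-r_P)}{(r_*-r_S)(r_*-r_P)}\in(0,1).$$
The Dirac equation gives $\sigma\cdot p\,u^{\rm up}=(1+E+V_0)u^{\rm low}$. At $x_*$ we therefore have
$$u^*\alpha_1p_1u=\frac{1+E+V_0}{2-\theta}|u|^2\geq\frac{1+E+V_0}2|u|^2,\qquad|u|^2\geq\frac{F^2}9.$$

Let $\mathcal T_0$ be the function~\eqref{eq:T} for the potential $V_0$, formed with the two ground states and the two functions $u$. Then
$$\mathcal T_0(x_*)\leq-\big(1-E-V_0(x_*)\big)\frac{F^2}9+O\big(e^{-2\nu r_*}\big).$$
Since $F^2$ is of order $r_*^{2s-2}e^{-2\kappa r_*}$ and $\kappa<\nu$, we can fix $r_*$ so that $\mathcal T_0(x_*)<0$. We then fix $w$, supported close to $x_*$, with $\int w^2\mathcal T_0<0$. This inequality is stable under small changes of $\vartheta$.

\subsubsection*{Step 3. Selecting these states}
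Let $\varpi=t\delta_{Ye_3}+(1-t)\delta_{-Ye_3}$, with $Y$ large and $t\in[0,1]$. By axial symmetry, $V_\varpi$ does not couple the two values of $\xi$. For each of them, its matrix in the basis $(u_S,u_P)$ is
$$\begin{pmatrix}b_S&(2t-1)b\\(2t-1)b&b_P\end{pmatrix},\qquad b=\frac{\pscal{u_S,x_3u_P}}{Y^2}+O(Y^{-3}).$$
The densities $|u_S|^2$ and $|u_P|^2$ are radial, so that Newton's theorem gives
$$b_P-b_S=\int_{|x|>Y}\big(|u_S|^2-|u_P|^2\big)\Big(\frac1Y-\frac1{|x|}\Big)\,dx.$$
By~\eqref{eq:facts}, this is positive and exponentially small for large $Y$. The eigenvector of the larger eigenvalue is then $(\sin\vartheta',\cos\vartheta')$, with $|\vartheta'|<\pi/4$ and $\tan2\vartheta'=2(2t-1)b/(b_P-b_S)$. We can thus choose $Y$ and $t$ so that $\vartheta'=\vartheta$.

Next we mix $\varpi$ with a small amount of a smooth radial probability density which is positive near the support of $w$. This changes $\vartheta'$ by an arbitrarily small amount. We still call $\varpi$ the resulting probability measure.

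Finally, let $\mu_\varepsilon=\nu\big((1-\varepsilon)\delta_0+\varepsilon\varpi\big)$. By Hardy's inequality, $D_0-V_{\mu_\varepsilon}$ is an analytic family with constant domain $H^1$. The potential $V_0$ acts as a scalar on the second eigenspace, since this level remains four-fold degenerate when $\nu$ varies. Its splitting is therefore given to first order by the above matrix. For small $\varepsilon>0$ we get $\lambda_4(\mu_\varepsilon)<\lambda_5(\mu_\varepsilon)$. As $\varepsilon\to0$, the span of the first four eigenfunctions converges in $H^1$ to the span of the two ground states and the two functions $\sin\vartheta'\,u_S+\cos\vartheta'\,u_P$. Hence $\int w^2\mathcal T<0$ for $\mu_\varepsilon$ when $\varepsilon>0$ is small, and Step 1 concludes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AQ} H.~Ammari and J.~Qiu, \emph{The concentration conjecture for Dirac--Coulomb operators}, arXiv:2610.28193 (2026).

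\bibitem{BH} P.~Briet and H.~Hogreve, \emph{Two-centre Dirac--Coulomb operators: regularity and bonding properties}, Ann. Henri Poincar\'e 4 (2003), S809--S811.

\bibitem{ELS1} M.~J. Esteban, M.~Lewin and \'E.~S\'er\'e, \emph{Dirac--Coulomb operators with general charge distribution I. Distinguished extension and min-max formulas}, Ann. H. Lebesgue 4 (2021), 1421--1456.

\bibitem{ELS2} M.~J. Esteban, M.~Lewin and \'E.~S\'er\'e, \emph{Dirac--Coulomb operators with general charge distribution II. The lowest eigenvalue}, Proc. Lond. Math. Soc. 123 (2021), 345--383.

\bibitem{ES} M.~J. Esteban and \'E.~S\'er\'e, \emph{Solutions of the Dirac--Fock equations for atoms and molecules}, Comm. Math. Phys. 203 (1999), 499--530.

\bibitem{FLT} S.~Fournais, M.~Lewin and A.~Triay, \emph{The Scott correction in Dirac--Fock theory}, Comm. Math. Phys. 378 (2020), 569--600.

\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.

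\bibitem{Klaus} M.~Klaus, \emph{Dirac operators with several Coulomb singularities}, Helv. Phys. Acta 53 (1980), 463--482.

\bibitem{LS} E.~H. Lieb and B.~Simon, \emph{Monotonicity of the electronic contribution to the Born--Oppenheimer energy}, J. Phys. B 11 (1978), L537--L542.

\bibitem{LT} E.~H. Lieb and W.~Thirring, \emph{Bound for the kinetic energy of fermions which proves the stability of matter}, Phys. Rev. Lett. 35 (1975), 687--689.

\bibitem{Meng} L.~Meng, \emph{A rigorous justification of the Mittleman's approach to the Dirac--Fock model}, arXiv:2301.03431 (2023).

\bibitem{NT} H.~Narnhofer and W.~Thirring, \emph{Convexity properties for Coulomb systems}, Acta Phys. Austriaca 41 (1975), 281--297.

\bibitem{Paturel} \'E.~Paturel, \emph{Solutions of the Dirac--Fock equations without projector}, Ann. Henri Poincar\'e 1 (2000), 1123--1157.

\bibitem{Sere} \'E.~S\'er\'e, \emph{A new definition of the Dirac--Fock ground state}, Comm. Math. Phys. 404 (2023); arXiv:2211.10196.

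\bibitem{Thaller} B.~Thaller, \emph{The Dirac equation}, Springer, 1992.

\end{thebibliography}

\end{document}
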